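# The moment graph determines parity sheaves in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiebig and Williamson proved that the Braden–MacPherson algorithm computes the stalks of parity sheaves, assuming a GKM condition on the coefficients and the existence of suitable resolutions. We remove both assumptions for projective varieties in the setting of Braden and MacPherson. Equivariant parity sheaves always exist, and the classical algorithm computes them under a strictly weaker coprimality condition. Without that condition it can fail, but a refined algorithm, using only the moment graph, is correct in every characteristic. We also give a necessary and sufficient graph criterion for $p$-smoothness.

## 1. Introduction

### 1.1 Setting

Let $T$ be a complex torus with character lattice $\Lambda$. A *cellular variety* is a closed $T$-stable subvariety $X$ of the projective space of a $T$-module, possibly reducible or non-normal, such that:

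- every fixed point is attractive, meaning that the weights of its Zariski tangent space lie in an open half-space;
- there are finitely many one-dimensional orbits;
- $X$ has a Whitney stratification into finitely many $T$-stable subvarieties (*cells*), each $T$-isomorphic to a $T$-module.

These are the hypotheses of [BM, §1.1] for projective $X$, without irreducibility.

Each cell contains one fixed point $x$ and is denoted $X_x$. Its weights are pairwise linearly independent. A one-dimensional orbit $E$ is a punctured weight line in some cell $X_y$, and its closure contains one other fixed point $x$. The *moment graph* $G$ has the fixed points as vertices. It has an edge $E\colon x\to y$ for each such orbit, labelled by the weight $\alpha_E$ of the line. We number the vertices $1,\dots,n$ so that $x<y$ for every edge $x\to y$.

Let $k$ be a field or a complete discrete valuation ring. Put $S=\operatorname{Sym}_k(k\otimes\Lambda)$, with $\Lambda$ in degree $2$, and let $\mathfrak m$ be its graded maximal ideal. A *minimal cover* is a surjection from a graded free module $B$ with kernel in $\mathfrak mB$.

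All complexes are $T$-equivariant, and $H(Y,F)$ denotes equivariant hypercohomology. A complex is *$*$-even* (respectively *$!$-even*) if its $*$-restriction (respectively $!$-restriction) to each cell is a finite sum of even shifts of the constant sheaf. It is *even* if it is both.

By [JMW1, Theorem 2.12], there is at most one indecomposable even complex $P_k(w)$ supported on $\overline{X_w}$ and restricting to $\underline k$ on $X_w$. Every even complex is a sum of even shifts of these.

As in [FW], $\mathbb W(P)$ is the sheaf on $G$ with modules $P_x=H(\{x\},P)$ and $P_E=H(E,P)$, and $\Gamma(\mathbb W(P))$ is its module of global sections. The Braden–MacPherson sheaf is denoted $\mathscr B_k(w)$.

### 1.2 Previous results

Braden and MacPherson [BM] showed that $\mathscr B_k(w)$ computes intersection cohomology in characteristic zero. For general $k$, the best result I know is that of Fiebig and Williamson [FW]. They prove $\mathbb W(P_k(w))\cong\mathscr B_k(w)$ under two main hypotheses.

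1. **Resolutions.** Each $\overline{X_w}$ is the image of a smooth projective $T$-variety with finitely many fixed points, and the direct image of the constant sheaf is constructible along the cells.
2. **The GKM condition.** Over a field, labels are nonzero and any two labels at a vertex are linearly independent. Over $\mathbb Z_p$, the condition requires that no label be divisible by $p$.

For Kac–Moody Schubert varieties, their theorem covers every $p$ if one uses $\mathbb Z_p$-coefficients. Non-equivariant parity sheaves over a field exist whenever the strata are contractible [JMW1], but this does not give the equivariant objects needed here.

More is known for the *constant* sheaf. Harada, Henriques and Holm [HHH] need only that the weights of each cell be pairwise coprime. Zoller [Zo] allows arbitrary integral weights, using a recursion over finite subgroups of $T$.

Juteau and Williamson [JW] characterise $p$-smoothness by equivariant multiplicities, under a torsion-freeness hypothesis that holds for Schubert varieties. Gui, Guo and Lin [GGL] refine their result under the same hypothesis.

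### 1.3 New results

Throughout, $X$ is any cellular variety.

**Theorem A.** *$P_k(w)$ exists for all $k$ and $w$.*

Consider the following condition.

> $(C_k)$ For each vertex $y$, the labels of the edges **ending** at $y$ are nonzero and pairwise coprime in $S$.

This is strictly weaker than the GKM condition, even for Schubert varieties (Example 7.1).

**Theorem B.** *If $(C_k)$ holds, then $\mathbb W(P_k(w))\cong\mathscr B_k(w)$ for all $w$. Moreover, $(C_k)$ holds if and only if $H(X,P_k(w))\to\Gamma(\mathbb W(P_k(w)))$ is bijective for all $w$.*

Without $(C_k)$, the classical algorithm can give wrong stalks, even over $\mathbb Z_p$ (Example 7.2). We now correct it. Take $k=\mathbb Z_p$.

A *system* $(B,L)$ on a set of vertices consists of graded free $S$-modules $B^y$ of finite rank and a graded submodule $L\subset\bigoplus_yB^y$. Elements of $L$ are called *sections*. A *morphism* is a family of $S$-linear maps of a common degree, one at each vertex, carrying sections to sections. Projection onto the vertices $\ge x$ or $>x$ defines truncations $(B,L)_{\ge x}$ and $(B,L)_{>x}$.

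An even complex $P$ gives a system $\Sigma(P)$, consisting of the stalks $P_y$ and the image of $H(X,P)$.

Let $\varphi\colon S\to S$ be the algebra map with $\varphi(\chi)=p\chi$ for $\chi\in\Lambda$. The *twist* $\varphi(B,L)$ consists of the modules $S\otimes_\varphi B^y$ and the image of $S\otimes_\varphi L$.

Let $G'$ be obtained from $G$ by keeping all vertices, keeping only the edges with label in $p\Lambda$, and dividing those labels by $p$. Repeating this operation eventually removes every edge.

**The refined algorithm.** We define a system $R(G,w)$, assuming that the systems $R(G',z)$ are known if $G$ has an edge.

Start on the vertices $\ge w$, with $B^w=L=S$ and $B^y=0$ for $y>w$. If $G$ has no edges, extend by zero and stop.

Otherwise, suppose $(B,L)$ has been constructed on the vertices $>x$. Let $K\subset L$ consist of the sections $m$ satisfying both conditions below.

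- **(i)** For every edge $E\colon x\to y$, we have $m_y\in\alpha_EB^y$.
- **(ii)** For every $z>x$ and every morphism $f\colon(B,L)\to\varphi R(G',z)_{>x}$, the vector $(0,f(m))$ is a section of $\varphi R(G',z)_{\ge x}$.

Choose a minimal cover $B^x\to L/K$ and replace $L$ by $B^x\times_{L/K}L$.

The morphisms in (ii) form a finitely generated graded module, so it suffices to test generators. Omitting (ii) gives the classical algorithm.

**Theorem C.** *For every prime $p$ and every $w$,*
$$\Sigma(P_{\mathbb Z_p}(w))\cong R(G,w),$$
*and $\Sigma$ is fully faithful on even complexes. For every field $k$ of characteristic $p$, we have $P_k(w)\cong k\otimes^LP_{\mathbb Z_p}(w)$. In particular, the Poincaré polynomial of the stalk of $P_k(w)$ along $X_x$ is the graded rank of $B^x$.*

For the last result, let $v(\alpha,\beta)$ be the largest $j$ with $\alpha\wedge\beta\in p^j\bigwedge^2\Lambda$, or $\infty$ if $\alpha\wedge\beta=0$. For an edge $E$ with endpoint $x$, put
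$$\nu(x,E)=\sum_{E'\ni x,\ E'\ne E}v(\alpha_E,\alpha_{E'}).$$

**Theorem D.** *Let $X$ be irreducible of dimension $d$. An open union of cells $\bigcup_{x\in J}X_x$ is $p$-smooth if and only if every $x\in J$ lies on exactly $d$ edges of $G$ and $\nu(x,E)=\nu(y,E)$ for every edge $E\colon x\to y$ with $x\in J$.*

Under the GKM condition for $\mathbb F_p$, all the numbers $\nu$ vanish, and we recover the criterion of [FW, §8.4]. For Schubert varieties, a criterion for all $p$ already follows from [JW] and Dyer's formulas [Dy]. Theorem D applies to all cellular varieties and needs no torsion-freeness hypothesis.

Our standing hypotheses differ slightly from those of [FW]. They assume normality and smooth closures of one-dimensional orbits, which we do not. They allow non-projective $X$ and a cohomological substitute for the Whitney condition, which we do not treat.

**Sources of ideas.** Theorem A is proved by wall crossing for Braden's hyperbolic localisation [Br]. Patimo [Pa] used such wall crossing for intersection cohomology, and [JMW2] proves parity of hyperbolic localisations using resolutions. The recursion $G\mapsto G'$ extends Zoller's from constant sheaves to parity sheaves. Lemma 5.2 adapts an argument of [Gi] and [FW]. Lemma 5.3 is an analogue of the Smith theory of [LL].

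## 2. Preliminaries

### 2.1 Geometry

For a fixed point $x$, let $U_x$ be the set of points whose orbit closure contains $x$. It is an open affine neighbourhood of $x$. It embeds equivariantly as a closed subvariety of $V_x=T_xX$, with $x\mapsto0$ [Bri, Proposition A2]. The $U_x$ cover $X$, and $X_x\subset U_x$.

Put $W_x=U_x\setminus X_x$. It contains no fixed point, and its one-dimensional orbits are the edges leaving $x$.

A Whitney stratification with connected strata satisfies the frontier condition. Write $x\preceq y$ if $X_x\subset\overline{X_y}$.

**Lemma 2.1.**

(a) *If $x\prec y$, there is a directed path from $x$ to $y$.*

(b) *For a closed subgroup $D\subset T$, the fixed locus $X^D$ is cellular, with cells $X_x^D$.*

*Proof.* (a) Let $V''$ be a $T$-stable complement to $T_xX_x$ in $V_x$. Since $\dim X_y>\dim X_x$, the variety $U_x\cap\overline{X_y}\cap V''$ has positive dimension. The closure of a non-fixed orbit in it is an affine toric variety with a fixed point, so it contains a one-dimensional orbit. This orbit lies in $V''$, so it is not a punctured weight line of $X_x$. It is therefore an edge $x\to z$ with $z\preceq y$. Repeat the argument with $z$.

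(b) Only the Whitney condition needs checking. Work in a linear chart $V_x$. At points of $X_y^D$, the tangent space to $X_y^D$ is the $D$-invariant part of the tangent space to $X_y$, and this persists in limits. Secants between $D$-fixed points are $D$-invariant vectors. Hence Whitney's condition (b) is inherited. ∎

By (a), the union $X_{\ge x}$ of the cells numbered $\ge x$ is open. It contains $U_x$, and $X_x$ is closed in it.

### 2.2 Sheaves

Complexes on unions of cells are assumed constructible along the cells. By contraction [FW, §2.6],
$$F_x=H(X_x,F)=H(U_x,F).$$
With $i\colon X_x\hookrightarrow X$, put
$$F_x^!=H(X_x,i^!F),\qquad M_x(F)=H(W_x,F).$$

A complex on a cell with zero equivariant cohomology is zero, as one sees from its lowest nonzero cohomology sheaf. A morphism out of a sum of shifted constant sheaves on a cell is the same as an $S$-linear map on cohomology. Consequently, a complex on a cell with free cohomology is a sum of shifted constant sheaves.

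If $A$ is $*$-even and $Q$ is $!$-even on $X_{\ge x}$, there is an exact sequence
$$0\to\operatorname{Hom}^\bullet_S(A_x,Q_x^!)\to\operatorname{Hom}^\bullet(A,Q)\to\operatorname{Hom}^\bullet(A|_{X_{>x}},Q|_{X_{>x}})\to0.\tag{1}$$
Indeed, by induction the outer terms of the corresponding long exact sequence are concentrated in even degrees.

We need the following form of the localisation theorem. For a prime $\mathfrak p\subset S$, let $X^{\mathfrak p}$ be the fixed locus of the common kernel of the characters whose images lie in $\mathfrak p$. Its intersection with a cell is the span of the weight lines with weight in $\mathfrak p$.

**Lemma 2.2.** *Let $Y\subset X$ be a $T$-stable subvariety and $F$ any equivariant complex on $Y$. Then $H(Y,F)_{\mathfrak p}\to H(Y\cap X^{\mathfrak p},F)_{\mathfrak p}$ is bijective.*

*Proof.* Use the coordinates of the $V_x$ to cover $Y\setminus X^{\mathfrak p}$ by finitely many $T$-stable open sets, each carrying a nowhere vanishing eigenfunction of some weight $\chi\notin\mathfrak p$. On such a set, $\chi$ is zero in equivariant cohomology. The product $s\notin\mathfrak p$ of these weights is therefore zero in $H(Y\setminus X^{\mathfrak p},\underline k)$.

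Let $j$ be the inclusion of $Y\setminus X^{\mathfrak p}$. Then $s$ acts as zero on $j^*F$, hence on $H(Y,j_!j^*F)$. ∎

Call $k$ *admissible* if no label is zero in $S$. The ring $\mathbb Z_p$ is always admissible. For admissible $k$, the case $\mathfrak p=0$ shows that $H(Y,F)$ is torsion whenever $Y$ has no fixed point.

Let $k$ be admissible and $P$ even. Since $M_x(P)$ is torsion and $P_x^!$ is free, there is an exact sequence
$$0\to P_x^!\to P_x\to M_x(P)\to0.\tag{2}$$
By the Auslander–Buchsbaum formula, **all associated primes of $M_x(P)$ have height one**.

Apply Mayer–Vietoris to $X_{\ge x}=U_x\cup X_{>x}$. The surjectivity in (2) gives
$$H(X_{\ge x},P)=P_x\times_{M_x(P)}H(X_{>x},P).\tag{3}$$
Thus $H(X_{\ge x},P)$ embeds in $\bigoplus_{y\ge x}P_y$ and surjects onto $H(X_{>x},P)$. It is therefore the module of sections of $\Sigma(P)_{\ge x}$. Its elements supported at $x$ form $P_x^!$.

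For an edge $E\colon x\to y$, the Gysin sequence gives $P_E=P_y/\alpha_EP_y$.

Finally, suppose that $\mathfrak p$ contains at most one weight of each cell. Then $W_x\cap X^{\mathfrak p}$ is the disjoint union of the edges leaving $x$ with label in $\mathfrak p$. Lemma 2.2 gives
$$M_x(P)_{\mathfrak p}\xrightarrow{\ \sim\ }\bigoplus_{E\colon x\to y}(P_E)_{\mathfrak p}.\tag{4}$$

## 3. Existence

Assume that $k$ is admissible, except in the final proof of this section.

### 3.1 Wall crossing

For a $T$-stable subvariety $a\colon A\hookrightarrow X$, put $\Phi(A,F)=H(A,a^!F)$.

The weights of all the $V_x$ define hyperplanes, called *walls*, in $\operatorname{Hom}(\Lambda,\mathbb R)$. For a chamber $c$, let $V_x^c$ be the sum of the weight spaces whose weights are positive on $c$. Put
$$A_x^c=U_x\cap V_x^c,\qquad\Phi_x^c(F)=\Phi(A_x^c,F).$$
By attractiveness, some chamber has $V_x^c=V_x$. The opposite chamber has $V_x^c=0$.

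Take two adjacent chambers, and a cocharacter $\eta$ in their common face lying on no other wall. Say that an edge $E$ *belongs to this wall* if $\langle\alpha_E,\eta\rangle=0$. For such an edge, put
$$A_E=\{u\in X:\lim_{t\to0}\eta(t)u\in E\}.$$
This set lies in $U_x$ for **both** endpoints $x$ of $E$.

Fix $x$. By attractiveness, the weights of $V_x^\eta$ are positive multiples of one another. We may therefore name the two chambers $c,c'$ so that $V_x^c=V_x^{c'}\oplus V_x^\eta$. This naming depends on $x$.

The set $U_x\cap V_x^\eta$ consists of $x$ and the edges at $x$ belonging to the wall. Projecting to $V_x^\eta$ shows that $A_x^c\setminus A_x^{c'}$ is the topological disjoint union of the corresponding sets $A_E$. We obtain a long exact sequence
$$\cdots\to\Phi_x^{c'}(F)\to\Phi_x^c(F)\to\bigoplus_E\Phi(A_E,F)\to\cdots,\tag{5}$$
whose third term is torsion.

**Lemma 3.1.** *Suppose an edge $E$ ending at $x$ belongs to the wall. Then no other edge at $x$ does. For every $F$ on $X_{\ge x}$ there is an isomorphism $\Phi_x^{c'}(F)\cong\Phi_x^c(F)[-2]$, under which the first map of (5) is multiplication by $\pm\alpha_E$.*

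*Proof.* The cells of $X^\eta$ are points and lines, and one of them is $E\cup\{x\}$. A second edge at $x$ belonging to the wall would lie in another one-dimensional cell whose closure contains $x$. This contradicts the frontier condition for $X^\eta$.

Choose a linear eigenform $f$ on $V_x$ that is nonzero on the tangent line to $E\cup\{x\}$ at $x$. It has weight $\pm\alpha_E$, factors through $V_x^\eta$, and vanishes nowhere on $E$. Let $h\colon Z=\ker f\hookrightarrow V_x$. Then
$$A_x^c\cap Z=A_x^{c'},\qquad V_x^{-c}\subset Z.$$

By Whitney's condition (a), $Z$ is transverse to all strata near $x$. By contraction, it is transverse to them throughout $U_x$. Regard $F|_{U_x}$ as a complex on $V_x$. Transversality gives $h^!F\cong h^*F[-2]$ (non-characteristic restriction, [KS, Proposition 5.4.13]). Under this isomorphism, the composite
$$h_*h^!F\to F\to h_*h^*F$$
is multiplication by the Euler class $\pm\alpha_E$.

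Take cohomology with supports in $V_x^c$. The first arrow becomes the first map of (5). It remains to show that the second arrow becomes an isomorphism.

Braden's theorem ([Br, Theorem 1]; see also [Ac, §2.10]) identifies the ordinary cohomology of an equivariant complex with supports in $V_x^c$ with the compactly supported cohomology of its restriction to $V_x^{-c}$. The cone of $F\to h_*h^*F$ vanishes on $V_x^{-c}$. Its ordinary cohomology with supports in $V_x^c$ therefore vanishes, and hence so does the equivariant version. ∎

### 3.2 The construction

**Proposition 3.2.** *The complex $P=P_k(w)$ exists, and:*

(a) *$P_x\to M_x(P)$ is a minimal cover for every $x\ne w$;*

(b) *$\Phi_x^c(P)$ is free and even for all $x$ and $c$.*

*Proof.* We construct an even complex satisfying (a) and (b) on $X_{\ge x}$, by descending induction on $x$.

On $X_{\ge w}$, take the constant sheaf on the closed cell $X_w$. Property (b) follows from the Thom isomorphism, since $A_w^c\cap X_w$ is a linear subspace of $X_w$.

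Suppose $F$ has been constructed on $X_{>x}$. Let $j$ and $i$ be the inclusions of $X_{>x}$ and $X_x$ into $X_{\ge x}$. Call a finitely generated graded module *good* if it is even and has projective dimension at most one. Good modules are closed under extensions, summands and even shifts.

*Step 1: $\Phi(A_E,F)$ is good for every edge $E\colon x\to y$ and every $\eta$ as above on its wall.*

Use (5) at the vertex $y$. The first two terms are free and even by induction, and the third is torsion. The sequence is therefore short exact, and its third term is good. The module $\Phi(A_E,F)$ is a summand of that term.

*Step 2: $\Phi_x^c(j_*F)$ and $\Phi_x^c(j_!F)[1]$ are good for every $c$.*

Start in a chamber with $V_x^c=0$. There $\Phi_x^c(j_*F)=0$, because $i^!j_*=0$. Walk to any other chamber, crossing each wall at most once. The space $V_x^c$ can only increase along the walk.

If an edge ending at $x$ belongs to the wall being crossed, Lemma 3.1 shows that the module changes by an even shift. Otherwise, all edges in (5) leave $x$, and their sets $A_E$ lie in $X_{>x}$. By Step 1 and parity, (5) is then short exact with good outer terms. This proves the claim for $j_*F$.

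For $j_!F$, start in a chamber with $V_x^c=V_x$. There $\Phi_x^c(j_!F)=(j_!F)_x=0$. Now $V_x^c$ decreases along the walk. Each crossing gives either an even shift or, by parity, an exact sequence
$$0\to\bigoplus_E\Phi(A_E,F)\to\Phi_x^{c'}(j_!F)[1]\to\Phi_x^c(j_!F)[1]\to0.$$

*Step 3: extension across $X_x$.*

Put $C=i^*j_*F$. Its cohomology is $M_x(F)$. This equals $\Phi_x^c(j_*F)$ when $V_x^c=V_x$, so it is good.

A minimal cover of $M_x(F)$ defines a morphism $C_0\to C$, where $C_0$ is a sum of even shifts of the constant sheaf. Complete it to a triangle $C_1\to C_0\to C\to C_1[1]$. The cohomology of $C_1$ is free and even, so $C_1$ is also such a sum.

Define $P$ as the cocone of $j_*F\to i_*C\to i_*C_1[1]$. Then
$$j^*P=F,\qquad i^*P\cong C_0,\qquad i^!P\cong C_1.$$
Thus $P$ is even and satisfies (a).

*Step 4: property (b).*

The modules $\Phi_x^c(i_*C_0)$ and $\Phi_x^c(i_*C_1)$ are free and even by the Thom isomorphism. The triangle $i_*C_1\to P\to j_*F$ shows that $\Phi_x^c(P)$ is even. The triangle $j_!F\to P\to i_*C_0$ then gives
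$$0\to\Phi_x^c(P)\to\Phi_x^c(i_*C_0)\to\Phi_x^c(j_!F)[1]\to0.$$
The last term is good, so the first is projective, hence free. This completes the induction.

If $x\notin\overline{X_w}$, then $U_x$ misses $\overline{X_w}$ and Step 3 gives $C_0=0$. Hence $P$ is supported on $\overline{X_w}$.

If $P$ were decomposable, it would have a nonzero summand $P''$ with $P''_w=0$. Take the largest $x$ with $P''_x\ne0$. Then $P''_x$ is a summand of $P_x$ mapping to zero in $M_x(P)$, contrary to (a). ∎

**Corollary 3.3.** *For every even complex $P$ on $X$, the maps $H(X,P)\to P_x$ and $H(X,P)\to M_x(P)$ are surjective.*

*Proof.* Choose a chamber $c$ with $A_x^c=U_x$, and a cocharacter $\xi\in c$. The sets $A_y^c$ are the attracting sets of $\xi$, and they partition $X$.

Write $X\subset\mathbb P(V)$, and let $V_{\ge i}$ be the sum of the $\xi$-weight spaces of weight at least $i$. The successive differences of the closed sets $X\cap\mathbb P(V_{\ge i})$ are topological disjoint unions of attracting sets. Intersect this filtration with $X\setminus U_x$. Proposition 3.2(b) then shows that $\Phi(X\setminus U_x,P)$ is even.

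Since $H(U_x,P)=P_x$ is also even, the connecting map vanishes, and $H(X,P)\to P_x$ is surjective. The second assertion follows from (2). ∎

**Proof of Theorem A.** If the residue characteristic is zero, $k$ is admissible and Proposition 3.2 applies.

If it is $p$, then $k$ is a $\mathbb Z_p$-algebra. Put $P=P_{\mathbb Z_p}(w)$. The complex $k\otimes^LP$ is even, and induction using (1) gives
$$\operatorname{End}(k\otimes^LP)=k\otimes\operatorname{End}(P).$$
The ring $\operatorname{End}(P)$ is a finite local $\mathbb Z_p$-algebra. Restriction to $X_w$ shows that its residue field is $\mathbb F_p$. Hence $k\otimes\operatorname{End}(P)$ is local, and $k\otimes^LP=P_k(w)$. ∎

## 4. Proof of Theorem B

Assume $(C_k)$. Then $k$ is admissible, and (4) holds at every prime of height one. These include all associated primes of $M_x(P)$. Therefore
$$M_x(P)\hookrightarrow\bigoplus_{E\colon x\to y}P_E$$
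for every even $P$.

Induction using (3) now identifies $H(X_{\ge x},P)$ with the sections of $\mathbb W(P)$ over the vertices $\ge x$. Every open union of cells is a final segment for some numbering, so the same holds on every such union. In particular, $H(X,P)=\Gamma(\mathbb W(P))$.

By Corollary 3.3, the sections over $\{y:y\succ x\}$ have image exactly $M_x(P)$ in $\bigoplus_{E\colon x\to y}P_E$. For $P=P_k(w)$ and $x\ne w$, the stalk $P_x$ is a minimal cover of this image, by Proposition 3.2(a). Also $P_w=S$ and $P_E=P_y/\alpha_EP_y$. These are the rules defining $\mathscr B_k(w)$.

Conversely, assume that all the maps $H(X,P_k(w))\to\Gamma(\mathbb W(P_k(w)))$ are bijective. Fix $w$, and put $P=P_k(w)$ and $Z=\overline{X_w}\setminus X_w$. Filtering by cells shows that $H(Z,P)$ is free and even. Hence there is an exact sequence
$$0\to H_c(X_w,\underline k)\to H(X,P)\to H(Z,P)\to0.$$

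A generator of the first term restricts at $w$ to the product $\pi_w$ of the weights of $X_w$. It restricts to zero at the other fixed points. Injectivity forces $\pi_w\ne0$. This holds for every $w$, so $k$ is admissible.

By Lemma 2.2, the free module $H(Z,P)$ now embeds in the sum of its stalks. The classes in $H(X,P)$ vanishing at all fixed points other than $w$ therefore form $\pi_wS$. The sections of $\mathbb W(P)$ supported at $w$ form $\bigcap_{E\colon x\to w}\alpha_ES$. Equality of these ideals means that the labels are pairwise coprime. ∎

## 5. Proof of Theorem C

Let $k=\mathbb Z_p$. Let $\iota\colon X'\hookrightarrow X$ be the fixed locus of the $p$-torsion subgroup of $T$. This is $X^{\mathfrak p}$ for $\mathfrak p=(p)$.

Besides the original action, $X'$ carries a *divided action* $*$, defined by $t^p*u=t\cdot u$. It is cellular for both actions, by Lemma 2.1(b). To linearise the divided action, split the ambient module by classes of weights modulo $p\Lambda$ and twist each summand by a character. The moment graph of the divided action is $G'$.

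Let $P'(z)$ be the indecomposable even complexes for the divided action. Restrict their equivariant structure along $t\mapsto t^p$. This gives even complexes $Q(z)$ on $X'$ for the original action.

**Lemma 5.1.** *We have $\Sigma(Q(z))\cong\varphi\Sigma(P'(z))$. For $x\ne z$, we have $Q(z)_x^!\subset p\,Q(z)_x$.*

*Proof.* Restriction of equivariance commutes with the sheaf operations and induces $\varphi$ on $S$. It therefore gives natural maps from the base change along $\varphi$ of each cohomology module of $P'(z)$ to the corresponding module of $Q(z)$.

These maps are bijective for the $*$- and $!$-restrictions to cells, which are sums of shifted constant sheaves. They are then bijective on each $X'_{\ge x}$, by induction using the split exact sequences of free modules
$$0\to P'(z)_x^!\to H(X'_{\ge x},P'(z))\to H(X'_{>x},P'(z))\to0.$$
The last assertion follows from Proposition 3.2(a) and the inclusion $\varphi(\mathfrak m)\subset pS$. ∎

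**Lemma 5.2.** *Let $Y$ be $X$ or $X'$, with the original action. Let $P$ be even on $X$ and $Q$ even on $Y$. For every $x$, taking stalks gives a bijection*
$$\operatorname{Hom}^\bullet(P|_{Y_{\ge x}},Q|_{Y_{\ge x}})\to\operatorname{Hom}^\bullet(\Sigma(P)_{\ge x},\Sigma(Q)_{\ge x}).$$

*Proof.* We use descending induction on $x$. The complex $P|_Y$ is $*$-even. By (1), restriction to $Y_{>x}$ is surjective on the left side, with kernel $\operatorname{Hom}_S^\bullet(P_x,Q_x^!)$.

On the right side, the kernel of truncation consists of the maps $f_x\colon P_x\to Q_x$ such that $(f_x(m_x),0)$ is a section for every section $m$. By Corollary 3.3, $m_x$ ranges over all of $P_x$. The condition is therefore $f_x(P_x)\subset Q_x^!$. The two kernels agree, and the induction step follows. ∎

**Lemma 5.3.** *Let $P$ be even on $X$. There are a finite sum $Q$ of even shifts of the $Q(z)$ and a morphism $h\colon\iota^*P\to Q$ inducing, for every $x$, isomorphisms*
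$$(P_x)_{(p)}\cong(Q_x)_{(p)},\qquad M_x(P)_{(p)}\cong M_x(Q)_{(p)}.$$

*Proof.* We use descending induction. Suppose $h$ is defined on $X'_{>x}$, that $Q$ involves only the $Q(z)$ with $z>x$, and that $h_y$ is bijective at $(p)$ for all $y>x$.

On each cell $X'_y$ with $y>x$, the adjugate matrix inverts $h$ up to multiplication by $\det h_y\notin(p)$. Filtering by cells, we conclude that $h$ induces an isomorphism on $H(W_x\cap X',-)_{(p)}$. Together with Lemma 2.2, this gives $M_x(P)_{(p)}\cong M_x(Q)_{(p)}$.

By (1), extend $h$ to $X'_{\ge x}$. The composite
$$P_x\xrightarrow{h_x}Q_x\to M_x(Q)$$
equals $P_x\to M_x(P)\to M_x(Q)$, so it is surjective at $(p)$. The kernel of $Q_x\to M_x(Q)$ lies in $pQ_x$ by Lemma 5.1. Nakayama's lemma over $S_{(p)}$ shows that $h_x$ is surjective at $(p)$.

Choose homogeneous bases. Some minor of $h_x$ of size $\operatorname{rank}Q_x$ is not divisible by $p$. Let $P_x\to N$ be the projection onto the span of the basis vectors not used in this minor. Then $P_x\to Q_x\oplus N$ is bijective at $(p)$.

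On $X'_{\ge x}$, the complex $Q(x)$ is the constant sheaf on the closed cell $X'_x$. By adjunction, $P_x\to N$ defines a morphism from $\iota^*P$ to a sum of even shifts of $Q(x)$ on $X'_{\ge x}$. Add this sum to $Q$ and this morphism to $h$. This completes the induction. ∎

**Proof of Theorem C.** Full faithfulness is Lemma 5.2 with $Y=X$. Extension of scalars was treated in the proof of Theorem A. It remains to identify $\Sigma(P)$ for $P=P_{\mathbb Z_p}(w)$.

We induct on the number of operations $G\mapsto G'$ needed to remove all edges. If $G$ has no edges, $X$ is finite and the claim is clear. Otherwise, the induction hypothesis and Lemma 5.1 give
$$\varphi R(G',z)\cong\Sigma(Q(z)).$$

The systems $R(G,w)$ and $\Sigma(P)$ agree on the vertices $\ge w$. Suppose they have been identified on the vertices $>x$, where $x<w$. Thus $L=H(X_{>x},P)$. The restriction map $r\colon L\to M_x(P)$ is surjective by Corollary 3.3. We claim that $\ker r=K$.

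Let $r(m)=0$. Condition (i) holds because the edges leaving $x$ lie in $W_x$. By Lemma 5.2, any $f$ in (ii) comes from a morphism of complexes on $X'_{>x}$. Hence $f(m)$ restricts to zero on $W_x\cap X'$. By (3), $(0,f(m))$ is a section. Thus $m\in K$.

Conversely, let $m\in K$. It suffices to show that $r(m)$ vanishes in $M_x(P)_{\mathfrak p}$ for every prime $\mathfrak p$ of height one.

- If $\mathfrak p\ne(p)$, then $\mathfrak p$ cannot contain two linearly independent characters. So (4) applies, and (i) gives the vanishing.
- If $\mathfrak p=(p)$, apply (ii) to the components of the morphism $h$ of Lemma 5.3. By (3), $h(m)$ maps to zero in $M_x(Q)$. Since $M_x(P)_{(p)}\cong M_x(Q)_{(p)}$, the vanishing follows.

Hence $L/K\cong M_x(P)$. By Proposition 3.2(a), we may identify the minimal covers $B^x$ and $P_x$. By (3), the new modules of sections also agree. ∎

## 6. Proof of Theorem D

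Recall that a $d$-dimensional variety is *$p$-smooth* if its local cohomology with coefficients in $\mathbb F_p$ at every point is that of $\mathbb C^d$.

Let $k=\mathbb Z_p$, let $X_w$ be the dense cell, and put $P=P_k(w)$ and $r_x=\operatorname{rank}P_x$. By (1), the identity on $X_w$ extends to a morphism $a\colon\underline k_X\to P$. By uniqueness, $P\cong\mathbb DP[-2d]$. Dualising $a$ therefore gives $b\colon P\to\omega_X[-2d]$.

*Step 1: $X_J=\bigcup_{x\in J}X_x$ is $p$-smooth if and only if $r_x=1$ for all $x\in J$.*

The section $a(1)$ of $\mathcal H^0(\mathbb F_p\otimes^LP)$ has closed support containing $X_w$. It is thus nonzero in every $P_x/\mathfrak mP_x$. If $r_x=1$ on $J$, then $a$ and $b$ are isomorphisms on $X_J$, and $X_J$ is $p$-smooth.

Conversely, if $X_J$ is $p$-smooth, all stalks of its dualising complex are $\mathbb Z_p[2d]$. Its constant sheaf is then even. The complex $P|_{X_J}$ is indecomposable by the argument in Proposition 3.2, so it is constant by uniqueness.

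*Step 2: a numerical test for $r_x=1$.*

The morphism $b$ defines an integration map $\int\colon H(X,P)\to S$. By Lemma 2.2, it has the form $\int m=\sum_x\varepsilon_x(m_x)$, with $S$-linear maps $\varepsilon_x\colon P_x\to\operatorname{Frac}S$. Put
$$e_x=\varepsilon_x(a(1)),\qquad\gamma_x=e_x\prod_{E\ni x}\alpha_E.$$
The element $\gamma_x$ is homogeneous of polynomial degree $\#\{E\ni x\}-d$.

Assume $r_y=1$ for all $y\succ x$. We claim that
$$\gamma_x\in S,\qquad\text{and}\qquad r_x=1\iff\gamma_x\in\mathbb Z_p^\times.\tag{6}$$

For $y\succ x$, all the modules $\Phi_y^c(P)$ have rank one, by (5). Lemma 3.1 then gives $\Phi(A_E,P)\cong S/\alpha_ES$, up to shift, for each edge $E\colon x\to y$. The walk in Step 2 of Proposition 3.2 filters $M_x(P)$ with one such quotient for each edge leaving $x$. Comparing lengths at primes of height one, we find that $P_x^!\to P_x$ has determinant
$$\delta_x=\prod_{E\colon x\to y}\alpha_E$$
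up to a unit.

Let $\pi_x$ be the product of the weights of $X_x$. The image in $P_x$ of cohomology with supports in $\{x\}$ is $\pi_xP_x^!$. Such classes extend by zero to $X$, so
$$\varepsilon_x(\pi_xP_x^!)\subset S,$$
with equality if $b$ is an isomorphism near $x$.

If $r_x=1$, then $a$ and $b$ are isomorphisms near $x$, and this equality reads $\gamma_xS=S$. If $r_x\ge2$, the matrix of $P_x^!\to P_x$ has entries in $\mathfrak m$. Cramer's rule gives $\delta_xP_x\subset\mathfrak mP_x^!$, so $\gamma_x\in\mathfrak m$. This proves (6).

*Step 3: comparison along an edge.*

Keep the assumption of Step 2. Let $E\colon x\to y$ be an edge. By Lemma 3.1, no other label at $y$ is proportional to $\alpha_E$, so $\nu(y,E)<\infty$. By (6) at $y$, the element $\gamma_y$ is a unit and $y$ lies on $d$ edges.

Suppose that $x$ also lies on $d$ edges and that $\nu(x,E)<\infty$. Let $\alpha_0$ be a primitive character proportional to $\alpha_E$, and put $\mathfrak p=(\alpha_0)$. Then $\overline E$ is a connected component of $X^{\mathfrak p}$. By Lemma 2.2, the vector equal to $a(1)$ at $x,y$ and zero elsewhere lies in $H(X,P)_{\mathfrak p}$. Hence $e_x+e_y\in S_{\mathfrak p}$, which gives
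$$\gamma_x\prod_{E'\ni y,\ E'\ne E}\alpha_{E'}\equiv-\gamma_y\prod_{E'\ni x,\ E'\ne E}\alpha_{E'}\pmod{\alpha_0}.$$

Take $p$-adic valuations in the polynomial ring $S/\alpha_0S$. A character $\beta$ has valuation $v(\alpha_0,\beta)$ there. This differs from $v(\alpha_E,\beta)$ by a constant, and both products have $d-1$ factors. Therefore
$$v_p(\gamma_x)=\nu(x,E)-\nu(y,E).\tag{7}$$

*Step 4: conclusion.*

We show that $r_x=1$ is equivalent to the conditions of Theorem D at $x$, assuming $r_y=1$ for all $y\succ x$. The theorem then follows by descending induction and Step 1. For $x=w$, both statements hold.

If $x\ne w$ satisfies the conditions, choose an edge leaving $x$. By (7), $\gamma_x$ is a unit, so $r_x=1$.

Conversely, suppose $r_x=1$. By (6), $\gamma_x$ is a unit, so $x$ lies on $d$ edges. Since $M_x(P)$ is cyclic, (4) shows that no two edges leaving $x$ have proportional labels. By Lemma 3.1, none has a label proportional to that of an edge ending at $x$. Thus (7) applies to every edge leaving $x$ and gives $\nu(x,E)=\nu(y,E)$. ∎

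## 7. Two examples

**Example 7.1: $(C_k)$ is weaker than GKM.** Take type $B_2$ with root lattice $\mathbb Za\oplus\mathbb Zb$ and simple roots $\alpha_s=a-b$, $\alpha_t=b$. Let $X$ be the Schubert variety of $tst$, and let $k=\mathbb F_2$.

The cells of $tst$, $ts$ and $st$ have weights $\{b,a+b,a\}$, $\{b,a+b\}$ and $\{a-b,a\}$. Hence $(C_k)$ holds. The GKM condition fails, because the two edges leaving $t$ have labels $a\pm b$.

The classical algorithm gives rank one at these three vertices. At $t$, the image of the sections in $(S/(a+b))^2=\mathbb F_2[a]^2$ is minimally generated by $(1,1)$ and $(a,0)$. By Theorem B, the parity stalk at $t$ has one generator in degree $0$ and one in degree $2$.

**Example 7.2: condition (ii) is needed.** Let $p=2$, and let a torus of rank two act on $\mathbb P^4$ with weights
$$\lambda_1=2a+b,\quad\lambda_2=a-b,\quad\lambda_3=2b,\quad\lambda_4=2a,\quad\lambda_5=0.$$
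These are the vertices of a convex pentagon, and their differences generate $\Lambda$. The action is therefore faithful, and the coordinate flag makes $\mathbb P^4$ cellular. The graph is complete, with labels $\lambda_i-\lambda_j$. The parity sheaf $P_{\mathbb Z_2}(5)$ is constant.

The classical algorithm over $\mathbb Z_2$ gives $B^5=B^4=B^3=S$, with the quotient maps to the edge modules. It allows the section
$$(m_3,m_4,m_5)=(2b(a-b),0,0).$$
If $B^2$ had rank one, some quadratic form would vanish modulo $a+b$ and $a-b$, and equal $2b(a-b)$ modulo $a-3b$. Such a form is $\kappa(a^2-b^2)$ with $8\kappa=4$. This is impossible over $\mathbb Z_2$, so the classical algorithm gives the wrong stalk at vertex $2$.

In the refined algorithm, the sections on $\{3,4,5\}$ supported at $3$ are the multiples of the Euler class $4b(a-b)$. The section above is excluded, and all stalks have rank one.
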